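\documentclass[12pt,a4paper]{article}
\usepackage[left=80pt,right=80pt,top=60pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathcal S}
\newcommand{\F}{\mathcal F}
\newcommand{\mR}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\MS}{\M_{\Sch}}
\newcommand{\Cr}{C_\mR}
\newcommand{\Sr}{\Sch_\mR}
\newcommand{\Dhr}{\hat{\mathcal D}_\mR}
\newcommand{\QW}{Q^W_\hbar}
\newcommand{\QB}{Q^B_\hbar}
\newcommand{\dd}{\mathrm d}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\p}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

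\begin{document}

\title{A Short Proof of Strict Deformation Quantization for the Resolvent Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Nuland proved that Weyl quantization is a strict deformation quantization, leading from a commutative C*-algebra $\Cr(X)$ to the resolvent algebra $\mR(X,\sigma)$, for every symplectic space $X$ with a compatible hermitian form. We give a short, self-contained proof. It needs neither Rieffel's deformation theory nor the Stone--von Neumann theorem, and it is the same in finite and infinite dimensions. Each limit as $\hbar\to0$ comes with an explicit error bound. The corresponding theorem for Berezin quantization follows from the same formulas.
\end{abstract}

\section{Introduction}

The resolvent algebra $\mR(X,\sigma)$ of Buchholz and Grundling \cite{BG} describes a bosonic system through the resolvents $(i\lambda-\phi(x))^{-1}$ of its field operators. Van Nuland \cite{vN} identified its classical limit as the C*-algebra $\Cr(X)$ generated by the functions $y\mapsto(i\lambda-x\cdot y)^{-1}$. To connect the two, take a Schwartz function $g$ on a subspace $V\subseteq X$ of finite dimension $r$, let $P_V$ be the orthogonal projection onto $V$, and put
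\begin{equation}\label{eq:QW}
\QW(g\circ P_V):=\int_V\frac{\dd^rx}{(2\pi)^{r/2}}\,\hat g(x)\,e^{i\phi(x)}.
\end{equation}
The main theorem of that paper, \cite[Theorem 3.7]{vN}, states that \eqref{eq:QW} is a strict deformation quantization of the span $\Sr(X)$ of these functions, with classical algebra $\Cr(X)$ and quantum algebra $\mR(X,\sigma)$. It parallels a theorem of Binz, Honegger and Rieckers on the Weyl algebra \cite{BHR}. We reprove it as Theorem \ref{thm:sdq}.

The original proof, which is the only complete one we know of, passes to the Schr\"odinger representation by the Stone--von Neumann theorem. It then takes injectivity and all three analytic axioms from Rieffel's theory of deformation by actions of $\R^d$ \cite{Rieffel}, which rests on oscillatory integrals and estimates of Calder\'on--Vaillancourt type. Separate arguments show that $\QW$ is well defined (by limits at infinity), that $\Sr(X)$ is dense in $\Cr(X)$, and that its image is dense in $\mR(X,\sigma)$ (by functional calculus and induction on $\dim V$).

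We use two short propositions instead. Write $W_\hbar(x)=e^{i\phi(x)}$, let $W_0(x)$ be the function $y\mapsto e^{ix\cdot y}$, and let $W_\hbar(\mu)$ be the integral of $W_\hbar$ against a measure $\mu$. Quantization is then the map $W_0(\mu)\mapsto W_\hbar(\mu)$. The first proposition determines its range. Quantized functions and products of resolvents are the images of two total subsets of $L^1(\R^n)$ under one bounded map, so they have the same closed span. This gives both inclusions at once, for $\hbar=0$ as well as for $\hbar\neq0$. The second proposition says that
\[
\norm{W_0(\gamma_\hbar\mu)}\leq\norm{W_\hbar(\mu)},\qquad
\norm{W_\hbar(\gamma_\hbar\mu)}\leq\norm{W_0(\mu)},\qquad
\gamma_\hbar(x)=e^{-|\hbar|\norm{x}^2/2}.
\]
One inequality is an expectation value in a coherent state. The other holds because the operators $W_\hbar(x)\otimes W_{-\hbar}(x)$ commute. Since $\gamma_\hbar$ has no zeros, quantization is injective, and since $\gamma_\hbar\to1$, the operator norm tends to the supremum norm. The remaining axioms are estimates on scalar functions.

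These ingredients have precedents. Integrals of Weyl operators against measures on finite dimensional subspaces go back to Kastler \cite{Kastler}. Honegger, Rieckers and Schlafer \cite{HRS} used them to prove the product and commutator axioms in great generality, with partial results on norm continuity. Our treatment of those two axioms is of the same kind. The description of the resolvent algebra by $L^1$-densities and by products of resolvents appears in the work of Georgescu and Iftimovici \cite{GI}, who build on \cite{Kastler}. For finite dimensional $X$, Fulsche \cite{Fulsche} has recently derived the related density of Toeplitz operators from correspondence theory.

In finite dimensions the two inequalities above are Berezin's bounds for covariant and contravariant symbols \cite{Berezin}. They underlie Werner's approach to the classical limit \cite{Werner}, which covers Fourier transforms of measures on $\R^{2n}$. There the second bound comes from integrating coherent states over phase space. We obtain it from the doubling device of Arthurs and Kelly \cite{AK}, which works directly on any Fock space. Gerhold and Shalit \cite{GS} used a closely related compression of Weyl operators to prove continuity of the field of rotation algebras. Our contribution is to combine these ideas into a complete and elementary proof. None of the results just mentioned is assumed.

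Section \ref{sct:classical} describes $\Sr(X)$ and its Poisson bracket in terms of measures. Section \ref{sct:quantization} fixes the quantum setting, proves the main theorem in \S\ref{sct:Weyl}, and adds Berezin quantization in \S\ref{sct:Berezin}.

\section{Commutative Resolvent Algebra}\label{sct:classical}

Throughout, $X$ is a complex inner product space, not necessarily complete or separable. Its inner product is linear in the second argument, and as in \cite{vN} we set $x\cdot y:=\re\p xy$ and $\sigma(x,y):=2\im\p xy$. Subspaces of $X$, projections onto them, and linear maps into $X$ are understood over $\R$.

\begin{defn}
The \textbf{commutative resolvent algebra} $\Cr(X)\subseteq C_b(X)$ is the C*-algebra with generators $y\mapsto(i\lambda-x\cdot y)^{-1}$, where $x\in X$ and $\lambda\in\R\setminus\{0\}$. We write $\Sr(X)$ for the span of the functions $g\circ P_V$, where $\dim V<\infty$ and $g\in\Sch(V)$.
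\end{defn}

Let $\M$ be the space of finite complex Borel measures on $X$ that are carried by a finite dimensional subspace, with total variation norm $\norm\cdot_1$. For $\mu\in\M$ put
\[
\check\mu(y):=\int e^{ix\cdot y}\,\dd\mu(x)\qquad(y\in X).
\]
A finite measure on a finite dimensional space is determined by its Fourier transform, so $\mu\mapsto\check\mu$ is injective.

Given $a\in L^1(\R^n)$ and a linear map $L\colon\R^n\to X$, where $n\geq1$, let $L_*a\in\M$ be the image under $L$ of the measure $a(t)\,\dd t$. We do not require $L$ to be injective, and this will spare us any decomposition of subspaces when we multiply. Let $\MS$ be the span of all $L_*a$ with $a\in\Sch(\R^n)$. For $\mu\in\MS$, all moments of $|\mu|$ are finite.

\begin{lem}\label{lem:bijection}
The map $\mu\mapsto\check\mu$ is a linear bijection from $\MS$ onto $\Sr(X)$.
\end{lem}
\begin{proof}
Let $\mu=L_*a$ with $a\in\Sch(\R^n)$, and let $V:=\ran L$. Then $\check\mu=b\circ L^T\circ P_V$, where $b(s):=\int a(t)e^{it\cdot s}\dd t$ is Schwartz. The transpose $L^T\colon V\to\R^n$ is injective, so $b\circ L^T\in\Sch(V)$.

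Conversely, Fourier inversion gives $g\circ P_V=\check\mu$ for the measure $\dd\mu=(2\pi)^{-r/2}\hat g(x)\,\dd^rx$ on $V$. This measure has the form $L_*a$ with $a$ Schwartz and $L$ an isometry onto $V$, or with $L=0$ if $V=\{0\}$.
\end{proof}

\subsection{Poisson structure}

Let $f,g\in\Sr(X)$ both factor through $P_V$, and let $(e_j)$ be an orthonormal basis of $V$. Their canonical Poisson bracket is
\[
\{f,g\}:=-\sum_{j,k}\sigma(e_j,e_k)\,\partial_{e_j}f\,\partial_{e_k}g.
\]
The coefficients are constant, real and antisymmetric. The Leibniz rule, the Jacobi identity and $\{f,g\}^*=\{f^*,g^*\}$ therefore hold.

One construction covers all the products we need. Let $\mu,\nu\in\MS$, and let $F$ be a continuous function of polynomial growth on $X\times X$. Define $\mu*_F\nu\in\M$ as the image of $F(x,y)\,\dd\mu(x)\,\dd\nu(y)$ under addition. Then
\begin{equation}\label{eq:convbound}
\norm{\mu*_F\nu}_1\leq\iint|F|\,\dd|\mu|\,\dd|\nu|.
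\end{equation}
Moreover,
\begin{equation}\label{eq:closed}
\mu*_F\nu\in\MS\qquad\text{if $F=\sigma$, or if $F=e^{-i\hbar\sigma/2}$ with $\hbar\in\R$.}
\end{equation}
Indeed, $(L_*a)*_F(L'_*a')$ is the image of the density $F(Ls,L't)\,a(s)\,a'(t)$ under $(s,t)\mapsto Ls+L't$. This density is Schwartz, because all derivatives of $F(Ls,L't)$ have polynomial growth.

Multiplying and differentiating under the integral sign, we get
\begin{equation}\label{eq:classical}
\check\mu\,\check\nu=(\mu*_1\nu)^\vee,\qquad\{\check\mu,\check\nu\}=(\mu*_\sigma\nu)^\vee.
\end{equation}
So the bracket does not depend on $V$ or on $(e_j)$, and by \eqref{eq:closed}, $\Sr(X)$ is a Poisson *-algebra.

\section{Quantization}\label{sct:quantization}

Besides elementary Fourier analysis, we use two textbook theorems. The first is uniqueness for the Laplace transform: if $k\in L^\infty(0,\infty)$ and $\int_0^\infty k(t)e^{-\lambda t}\dd t=0$ for all $\lambda>0$, then $k=0$. The second is Stone's theorem in several variables \cite[Theorem VIII.12]{RS}: a strongly continuous unitary representation $U$ of a finite dimensional real inner product space $V$ has the form $U(x)=\int_Ve^{ix\cdot y}\,\dd E(y)$ for a projection-valued measure $E$ on $V$.

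\subsection{Fock space and the resolvent algebra}

Let $\overline X$ be the completion of $X$. The bosonic Fock space $\F(\overline X)$ is the closed span of vectors $\Exp(w)$, $w\in\overline X$, with $(\Exp(v),\Exp(w))=e^{\p vw}$. Its vacuum vector is $\Omega:=\Exp(0)$. The formula
\[
W(x)\Exp(w):=e^{-\norm x^2/2-\p xw}\Exp(w+x)\qquad(x\in\overline X)
\]
defines a strongly continuous family of unitaries with $W(x)W(y)=e^{-i\sigma(x,y)/2}W(x+y)$, as one checks on the vectors $\Exp(w)$. Fix an antiunitary operator $C$ on $\overline X$, and for $x\in X$ put
\[
W_\hbar(x):=W(\sqrt\hbar\,x)\quad(\hbar>0),\qquad W_\hbar(x):=W(\sqrt{|\hbar|}\,Cx)\quad(\hbar<0).
\]
We let $C_b(X)$ act isometrically on $\ell^2(X)$ by multiplication, and let $W_0(x)$ be the function $y\mapsto e^{ix\cdot y}$. Since $C$ reverses the sign of $\sigma$, we have for every $\hbar\in\R$ a strongly continuous family of unitaries satisfying
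\begin{equation}\label{eq:Weyl}
W_\hbar(x)W_\hbar(y)=e^{-i\hbar\sigma(x,y)/2}\,W_\hbar(x+y).
\end{equation}
With $\gamma_\hbar(x):=e^{-|\hbar|\norm x^2/2}$, we also have
\begin{equation}\label{eq:vacuum}
(\Omega,W_\hbar(x)\Omega)=\gamma_\hbar(x)\qquad(\hbar\neq0).
\end{equation}
The self-adjoint fields $\phi_\hbar(x)$ are defined by $W_\hbar(tx)=e^{it\phi_\hbar(x)}$.

\begin{defn}\label{def:A}
For $\hbar\in\R$, let $A_\hbar$ be the C*-algebra generated by the operators $R_\hbar(\lambda,x):=(i\lambda-\phi_\hbar(x))^{-1}$, where $x\in X$ and $\lambda\in\R\setminus\{0\}$. Thus $A_0=\Cr(X)$. For $\hbar\neq0$, $A_\hbar$ is the \textbf{resolvent algebra}, denoted $\mR(X,\sigma)$ in \cite[Definition 3.1]{vN}.
\end{defn}

\begin{remark}\upshape
For $\hbar>0$ our field is exactly that of \cite{vN}, and $A_\hbar=A_1$ because $\phi_\hbar(x)=\phi_1(\sqrt\hbar\,x)$. For $\hbar<0$, the factor $\sqrt\hbar$ in the field of \cite{vN} needs an interpretation. The operator $C$ supplies one that yields the relations \eqref{eq:Weyl} required there. If $CX=X$, as one can arrange when $X$ is complete or is a complexification, then $A_\hbar=A_1$ for $\hbar<0$ too. In general it is the resolvent algebra of $(CX,\sigma)\cong(X,-\sigma)$, in accordance with \eqref{eq:Weyl}.
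\end{remark}

We use the following form of Rieffel's axioms \cite[Definition 3.2]{vN}, with parameter set $I=\R$.

\begin{defn}
Let $\tilde A_0$ be a Poisson *-algebra contained in a C*-algebra $A_0$. A family of maps $Q_\hbar\colon\tilde A_0\to A_\hbar$ into C*-algebras, $\hbar\in\R$, is a \textbf{strict deformation quantization} if $Q_0$ is the inclusion, each $Q_\hbar$ is linear, injective and *-preserving, each $Q_\hbar(\tilde A_0)$ is a dense *-subalgebra of $A_\hbar$, and all $f,g\in\tilde A_0$ satisfy
\begin{gather}
\hbar\mapsto\norm{Q_\hbar(f)}\text{ is continuous on }\R,\tag{I}\label{I}\\
\lim_{\hbar\to0}\norm{Q_\hbar(f)Q_\hbar(g)-Q_\hbar(fg)}=0,\tag{II}\label{II}\\
\lim_{\hbar\to0}\norm{\tfrac i\hbar[Q_\hbar(f),Q_\hbar(g)]-Q_\hbar(\{f,g\})}=0.\tag{III}\label{III}
\end{gather}
\end{defn}

\subsection{Weyl quantization}\label{sct:Weyl}

For $\mu\in\M$ and $\hbar\in\R$, the strong integral $W_\hbar(\mu):=\int W_\hbar(x)\,\dd\mu(x)$ satisfies
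\begin{equation}\label{eq:L1}
\norm{W_\hbar(\mu)}\leq\norm\mu_1,
\end{equation}
and $W_0(\mu)=\check\mu$. By Lemma \ref{lem:bijection} and its proof,
\[
\QW(\check\mu):=W_\hbar(\mu)\qquad(\mu\in\MS)
\]
is a well-defined linear map on $\Sr(X)$. It agrees with \eqref{eq:QW} for $\hbar\neq0$, and $Q^W_0(f)=f$. We first determine its range.

\begin{prop}\label{prop:range}
For every $\hbar\in\R$, the map $\QW$ is *-preserving and its range is a dense *-subalgebra of $A_\hbar$.
\end{prop}
\begin{proof}
From \eqref{eq:Weyl} we obtain
\begin{equation}\label{eq:product}
W_\hbar(\mu)W_\hbar(\nu)=W_\hbar(\mu*_F\nu),\qquad F=e^{-i\hbar\sigma/2},
\end{equation}
so the range is an algebra by \eqref{eq:closed}. The identity $W_\hbar(L_*a)^*=W_\hbar((-L)_*\bar a)$ holds for all $\hbar$, including $0$, so $\QW$ is *-preserving.

For $\lambda\neq0$, let $r_\lambda(t):=-i\sgn(\lambda)e^{\lambda t}$ if $\lambda t<0$, and $r_\lambda(t):=0$ otherwise. Then $\int r_\lambda(t)e^{its}\dd t=(i\lambda-s)^{-1}$ for $s\in\R$. By the spectral theorem, $R_\hbar(\lambda,x)=\int r_\lambda(t)W_\hbar(tx)\,\dd t$.

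Fix $x_1,\dots,x_n\in X$ and put $Lt:=\sum_jt_jx_j$. By \eqref{eq:Weyl} there is a continuous function $u$ of modulus one with $W_\hbar(t_1x_1)\cdots W_\hbar(t_nx_n)=u(t)W_\hbar(Lt)$. Hence
\begin{equation}\label{eq:monomial}
R_\hbar(\lambda_1,x_1)\cdots R_\hbar(\lambda_n,x_n)=W_\hbar(L_*a),\qquad a(t)=u(t)\,r_{\lambda_1}(t_1)\cdots r_{\lambda_n}(t_n).
\end{equation}
A bounded function that annihilates every $r_\lambda$ has zero Laplace transform on both half-lines, so the $r_\lambda$ span a dense subspace of $L^1(\R)$. Since $|u|=1$, the densities in \eqref{eq:monomial} then span a dense subspace of $L^1(\R^n)$. The space $\Sch(\R^n)$ is also dense, and $a\mapsto W_\hbar(L_*a)$ is bounded on $L^1(\R^n)$ by \eqref{eq:L1}. Therefore the products \eqref{eq:monomial} have the same closed span as the operators $W_\hbar(L_*a)$ with $a\in\Sch(\R^n)$.

Now let $n$ and the $x_j$ vary. The closure of the range of $\QW$ is the closed span of all products of resolvents. This is $A_\hbar$, because $R_\hbar(\lambda,x)^*=R_\hbar(-\lambda,x)$.
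\end{proof}

Next we compare the classical and quantum norms.

\begin{prop}\label{prop:norm}
For $\mu\in\M$ and $\hbar\neq0$,
\[
\norm{W_0(\gamma_\hbar\mu)}\leq\norm{W_\hbar(\mu)}\qquad\text{and}\qquad\norm{W_\hbar(\gamma_\hbar\mu)}\leq\norm{W_0(\mu)}.
\]
\end{prop}
\begin{proof}
Given $y\in X$, put $z:=y/(2i\hbar)$, so that $\hbar\sigma(z,x)=x\cdot y$ for all $x$. Then \eqref{eq:Weyl} gives $W_\hbar(z)^*W_\hbar(x)W_\hbar(z)=e^{ix\cdot y}W_\hbar(x)$. By \eqref{eq:vacuum}, the unit vector $\psi_y:=W_\hbar(z)\Omega$ satisfies
\begin{equation}\label{eq:coherent}
(\psi_y,W_\hbar(\mu)\psi_y)=\int e^{ix\cdot y}\gamma_\hbar(x)\,\dd\mu(x)=(\gamma_\hbar\mu)^\vee(y).
\end{equation}
Taking the supremum of the absolute value over $y$ proves the first inequality.

Let $V$ be a finite dimensional subspace carrying $\mu$, and put $U(x):=W_\hbar(x)\otimes W_{-\hbar}(x)$. The phases in \eqref{eq:Weyl} cancel, so $U$ is a strongly continuous unitary representation of $V$. Write $U(x)=\int_Ve^{ix\cdot y}\,\dd E(y)$ by Stone's theorem. By \eqref{eq:vacuum}, the isometry $J\psi:=\psi\otimes\Omega$ satisfies $J^*U(x)J=\gamma_\hbar(x)W_\hbar(x)$. Integrating against $\mu$ and applying Fubini's theorem to matrix elements, we find
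\begin{equation}\label{eq:dilation}
W_\hbar(\gamma_\hbar\mu)=J^*\Big(\int_V\check\mu(y)\,\dd E(y)\Big)J.
\end{equation}
The right-hand side has norm at most $\norm{\check\mu}_\infty=\norm{W_0(\mu)}$.
\end{proof}

The main theorem follows from these two propositions.

\begin{thm}[van Nuland]\label{thm:sdq}
The maps $\QW\colon\Sr(X)\to A_\hbar$, $\hbar\in\R$, form a strict deformation quantization of $\Sr(X)$. Here $A_0=\Cr(X)$, and $A_\hbar$ is the resolvent algebra for $\hbar\neq0$.
\end{thm}
\begin{proof}
After Proposition \ref{prop:range}, only injectivity and \eqref{I}--\eqref{III} remain. Let $f=\check\mu$ and $g=\check\nu$ with $\mu,\nu\in\MS$, and let $\hbar\neq0$.

If $\QW(f)=0$, then $(\gamma_\hbar\mu)^\vee=0$ by Proposition \ref{prop:norm}. Hence $\gamma_\hbar\mu=0$, and so $\mu=0$. This proves injectivity.

By \eqref{eq:L1}, replacing $\gamma_\hbar\mu$ by $\mu$ changes each left-hand side in Proposition \ref{prop:norm} by at most $\norm{(1-\gamma_\hbar)\mu}_1$. Thus
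\[
\Big|\norm{\QW(f)}-\norm f_\infty\Big|\leq\norm{(1-\gamma_\hbar)\mu}_1\leq\frac{|\hbar|}2\int\norm x^2\,\dd|\mu|(x),
\]
which is \eqref{I} at $0$. For $s>0$ we have $W_{s^2\hbar}(x)=W_\hbar(sx)$, and therefore
\[
W_{s^2\hbar}(L_*a)=W_\hbar(L_*a_s),\qquad a_s(t):=s^{-n}a(t/s).
\]
As $s\to1$ we have $a_s\to a$ in $L^1(\R^n)$. By \eqref{eq:L1}, $\hbar\mapsto\QW(f)$ is norm continuous away from $0$, and \eqref{I} is proved.

By \eqref{eq:classical}, \eqref{eq:product} and the antisymmetry of $\sigma$, the operators in \eqref{II} and \eqref{III} are $W_\hbar(\mu*_F\nu)$ with, respectively,
\[
F=e^{-i\hbar\sigma/2}-1\qquad\text{and}\qquad F=\tfrac2\hbar\sin\big(\tfrac{\hbar\sigma}2\big)-\sigma.
\]
We have $|e^{i\theta}-1|\leq|\theta|$ and $|\sin\theta-\theta|\leq|\theta|^3/6$. By \eqref{eq:convbound} and \eqref{eq:L1}, the two norms are at most
\[
\frac{|\hbar|}2\iint|\sigma|\,\dd|\mu|\,\dd|\nu|\qquad\text{and}\qquad\frac{\hbar^2}{24}\iint|\sigma|^3\,\dd|\mu|\,\dd|\nu|.
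\]
Both integrals are finite, so \eqref{II} and \eqref{III} hold.
\end{proof}

\subsection{Berezin quantization}\label{sct:Berezin}

The proof of the main theorem is complete. Formulas \eqref{eq:coherent} and \eqref{eq:dilation} also yield its companion, \cite[Theorem 3.10]{vN}. Define
\[
\QB(\check\mu):=W_\hbar(\gamma_\hbar\mu)\qquad(\mu\in\MS),
\]
and let $\Dhr(X)\subseteq\Sr(X)$ be the span of those $g\circ P_V$ for which $\hat g$ has compact support.

\begin{remark}\upshape
The damping factor printed in \cite{vN} is $e^{-\hbar\norm x^2/4}$, which is the vacuum expectation in the normalization $\sigma=\im\p\cdot\cdot$. Positivity is obtained there by identifying $\QB$ with the coherent state quantization of \cite[Section II.2.3]{Landsman}. For $\sigma=2\im\p\cdot\cdot$ that identification requires the factor $\gamma_\hbar$, and we have adjusted the constant accordingly.
\end{remark}

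The injectivity argument below condenses that of Pettinari and van Nuland in \cite{vN}. The idea of integrating out the directions orthogonal to a fixed subspace is theirs.

\begin{thm}[van Nuland, with Pettinari]
The maps $\QB\colon\Dhr(X)\to A_\hbar$, $\hbar\in\R$, form a strict deformation quantization. For $\hbar\neq0$, $\QB$ has a unique continuous extension $\Cr(X)\to A_\hbar$, which is positive and injective. If $X\neq\{0\}$, this extension is not surjective. If moreover $\dim X<\infty$, its range omits the rank one projection onto $\Omega$.
\end{thm}
\begin{proof}
Let $\M_c$ be the span of the $L_*a$ with $a\in C_c^\infty(\R^n)$. The bijection of Lemma \ref{lem:bijection} takes $\M_c$ onto $\Dhr(X)$. Statement \eqref{eq:closed} and Proposition \ref{prop:range} hold for $\M_c$ with the same proofs. Multiplication by the positive even function $\gamma_\hbar$ is a bijection of $\M_c$. So on $\Dhr(X)$ the map $\QB$ is injective and *-preserving, with the same range as $\QW$.

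Since $\hbar\mapsto\gamma_\hbar\mu$ is continuous for $\norm\cdot_1$ and $\gamma_0=1$, conditions \eqref{I} and \eqref{II} pass from $\QW$ to $\QB$ by \eqref{eq:L1}. The operator in \eqref{III} is $W_\hbar(\mu*_F\nu)$ with
\[
F(x,y)=\tfrac2\hbar\sin\big(\tfrac\hbar2\sigma(x,y)\big)\gamma_\hbar(x)\gamma_\hbar(y)-\sigma(x,y)\gamma_\hbar(x+y),
\]
and $F\to0$ uniformly on bounded sets as $\hbar\to0$. This proves the first assertion.

Now fix $\hbar\neq0$. By \eqref{eq:dilation}, $\QB$ is contractive and positive on $\Sr(X)$. It therefore extends to $\Cr(X)$, with values in $A_\hbar$ since $\Dhr(X)$ is dense. The extension is positive because each positive element is a limit of functions $|f|^2$ with $f\in\Sr(X)$.

\medskip\noindent\textbf{Injectivity.}
For finite dimensional $V\subseteq X$, let $G_V$ be the probability density on $V$ proportional to $e^{-\norm v^2/(4|\hbar|)}$. Define a contraction $H_V$ of $C_b(X)$ by
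\[
H_Vf(y):=\int_Vf(y+v)\,G_V(v)\,\dd v.
\]
It is injective: on each coset of $V$, it multiplies the distributional Fourier transform by a Gaussian, which has no zeros. On a function $\check\mu$, it acts by multiplying $\mu$ by $\gamma_\hbar(P_Vx)^2$.

Let $K_V\colon\Sr(X)\to C_b(X)$ act by multiplying $\mu$ by $\gamma_\hbar(x-P_Vx)^2$. Any given $\mu$ is carried by $V\oplus V'$ for some finite dimensional $V'\perp V$, and then $K_V\check\mu=H_{V'}\check\mu$. So $K_V$ is a contraction and extends to $\Cr(X)$. By \eqref{eq:coherent} and continuity,
\begin{equation}\label{eq:heat}
(\psi_y,\QB(f)\psi_y)=(H_VK_Vf)(y)\qquad(f\in\Cr(X),\ y\in X).
\end{equation}
Suppose $\QB(f)=0$. Then $K_Vf=0$ for every $V$. Given $\mu\in\MS$, choose $V$ carrying $\mu$. Then $K_V\check\mu=\check\mu$, so
\[
\norm{\check\mu}_\infty=\norm{K_V(\check\mu-f)}_\infty\leq\norm{\check\mu-f}_\infty.
\]
Letting $\check\mu\to f$ gives $f=0$.

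\medskip\noindent\textbf{Failure of surjectivity.}
Let $\mu$ be a Gaussian measure on a line $\R x$, $x\neq0$, and let $\mu_k\in\MS$ be its translate by $kx$. Then $\norm{\check\mu_k}_\infty=1$, while $\norm{\QB(\check\mu_k)}\leq\norm{\gamma_\hbar\mu_k}_1\to0$ as $k\to\infty$. The injection $\QB$ is thus not bounded below, and by the open mapping theorem it is not surjective.

Finally, let $0<\dim X<\infty$ and suppose that $\QB(f)$ is the projection onto $\Omega$. With $V=X$, \eqref{eq:heat} and \eqref{eq:vacuum} give
\[
(f*G_X)(y)=|(\Omega,\psi_y)|^2=e^{-\norm y^2/(4|\hbar|)}=c\,G_X(y)
\]
for some $c>0$. Taking Fourier transforms shows that $f=c\,\delta_0$ as a distribution, which is impossible for a bounded function.
\end{proof}

\end{document}
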